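\documentclass[10pt,twoside]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{MainTheorem}{Main Theorem}
\newtheorem*{PropA}{Proposition A}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\W}{\wedge}
\newcommand{\Scal}{\mathrm{Scal}}
\DeclareMathOperator{\dv}{div}
\numberwithin{equation}{section}

\title[BHE threefolds with $T^3\times\SU(2)$ symmetry]
{A short proof of the classification of Bismut Hermitian-Einstein
threefolds with $T^3\times\SU(2)$ symmetry}
\author{Claude}
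\date{Autonomous unpublished manuscript}
\subjclass[2020]{53C55, 53C29, 53C25}
\keywords{Bismut connection; holomorphic Killing fields; cohomogeneity one.}

\begin{document}

\begin{abstract}
Podest\`a and Raffero classified the compact non-K\"ahler, non-Bismut-flat
Bismut Hermitian-Einstein threefolds on which $T^3\times\SU(2)$ acts with
cohomogeneity one, and found complete non-compact analogues. We give a short
proof of their theorem. The starting point is that commutators of holomorphic
Killing fields have constant length on every compact non-K\"ahler Bismut
Hermitian-Einstein threefold. In the presence of the action, this makes the
Bismut connection diagonal in a natural frame, and the equations, the curvature
and the holonomy can be read off from two connection forms. Liouville's theorem
then shows that none of the compact examples admits a Bismut-flat metric.
\end{abstract}

\maketitle

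\section{Introduction}

A Hermitian manifold $(M,g,J)$, with $\omega=g(J\cdot,\cdot)$, carries exactly
one Hermitian connection whose torsion is a $3$-form. This is the Bismut
connection
\[
\nabla^B=\nabla^{LC}+\tfrac12\,g^{-1}\cH,\qquad
\cH\coloneqq-d^c\omega=d\omega(J\cdot,J\cdot,J\cdot).
\]
The structure is \emph{Bismut Hermitian-Einstein} (\emph{BHE}) when
\[
d\cH=0,\qquad \rho^B=0,
\]
where the second equation says that the curvature $R^B$ has zero complex trace.

\smallskip

The compact Bismut-flat solutions were classified by Wang, Yang and Zheng
\cite{WYZ}. By the work of Garcia-Fern\'andez, Jordan and Streets \cite{GFJS}
and of Apostolov, Barbaro, Lee and Streets \cite{ABLS}, every compact
non-K\"ahler solution has two Bismut-parallel holomorphic Killing fields $V$ and
$JV$. The geometry transverse to these fields led to non-flat compact threefolds
in \cite{ALL,ALLR}. Podest\`a and Raffero \cite{PR} obtained further examples by
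cohomogeneity one methods. Non-compact examples overlapping with theirs were
found independently by Brienza, Crisafio, Fino and Martelli \cite{BCFM}.

\smallskip

The purpose of this note is to give a simpler proof of the main theorem of
\cite{PR}. The structures $(g_{m,a,b},J_{m,a,b})$ in the statement are given by
\eqref{metric} and \eqref{solution}. The admissible isotropy groups and slice
representations, together with the manifolds they determine, are described in
Definition \ref{def:adm}.

\begin{MainTheorem}[Podest\`a--Raffero]
Put $G=T^3\times\SU(2)$.
\begin{enumerate}[$(1)$]
\item The compact connected non-K\"ahler BHE threefolds which are not
Bismut-flat, and on which $G$ acts almost effectively by holomorphic isometries
with cohomogeneity one, are, up to homothety and biholomorphic isometry, exactly
the threefolds
\[
(M,g_{m,a,b},J_{m,a,b}),\qquad m\in\mathbb N_{>0},\quad a^2+b^2>1,\quad b\neq-1,
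\]
determined by admissible diagrams. The manifold $S^3\times S^3$ occurs among
them, and none of these complex structures is compatible with a Bismut-flat
metric.
\item If $m\in\mathbb N_{>0}$, $0<a^2+b^2\le1$ and $b>-1$, then admissible
diagrams exist. For each of them, $(g_{m,a,b},J_{m,a,b})$ is a complete
non-K\"ahler BHE structure on the non-compact manifold $G\times_K\C$, whose only
singular orbit has real codimension two.
\end{enumerate}
In both cases the Riemannian scalar curvature is not constant, and
$\mathrm{Hol}^o(\nabla^B)\cong T^1\subset\SU(3)$.
\end{MainTheorem}

The simplification comes from the following fact, which needs no assumption on
the cohomogeneity and follows from one application of Stokes' theorem (see
Proposition \ref{prop:Killing}).

\begin{PropA}
Let $\mathfrak a$ be the Lie algebra of holomorphic Killing fields of a compact
connected non-K\"ahler BHE threefold. Then every element of
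$[\mathfrak a,\mathfrak a]$ has constant length.
\end{PropA}

Applied to $\su(2)$, it shows in advance that one coefficient of the invariant
metric is constant. In \cite{PR} this is the outcome of a classification of the
singular orbits and an analysis of a singular system of ODEs. Once the
coefficient is constant, the Bismut connection can be written down directly.

\smallskip

Proposition A is proved in Section \ref{sec:Killing}. In Sections
\ref{sec:conn} and \ref{sec:eq} we compute the connection and the equations. The
examples are constructed in Sections \ref{sec:sol} and \ref{sec:global}, the
classification is proved in Section \ref{sec:class}, and Bismut-flat metrics are
excluded in Section \ref{sec:noflat}. Section \ref{sec:comparison} compares the
two proofs.

\smallskip

\noindent{\bf Notation.} We keep the notation of \cite{PR} where possible. In
particular, $\mathfrak g=\mathfrak z\oplus\su(2)$ is the Lie algebra of $G$, and
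$\hat X$ is the vector field generated by $X\in\mathfrak g$. Wedge products of
distinct orthonormal $1$-forms have norm one. A vector $U\in\mathfrak z$ is
\emph{primitive integral} if $\exp(sU)=1$ exactly for $s\in2\pi\mathbb Z$.

\section{Holomorphic Killing fields on compact BHE threefolds}\label{sec:Killing}

In an orthonormal frame $\{e_j,Je_j\}$, the Lee form is
$\vartheta=-\sum_j\cH(J\cdot,e_j,Je_j)$. Besides the basic structure theory of
cohomogeneity one actions, recalled in Section \ref{sec:class}, we use three
known results.

\begin{enumerate}
\item[(F1)] \cite[Prop.~2.6]{GFJS}, \cite[Prop.~2.6]{ABLS}. On a compact
connected non-K\"ahler BHE manifold there is a smooth function $f$ such that
$V\coloneqq\frac12(\vartheta^\sharp-\nabla f)$ and $JV$ are non-zero,
$\nabla^B$-parallel, holomorphic Killing fields.
\item[(F2)] \cite[Prop.~8.10]{GFS}. Every BHE manifold satisfies
$\mathrm{Ric}_g-\frac14\cH^2+\frac12\cL_{\vartheta^\sharp}g=0$, where
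$\cH^2(e,e)=2|\imath_e\cH|^2$. Taking the trace,
$\Scal_g=\frac32|\cH|^2-\dv\vartheta^\sharp$.
\item[(F3)] \cite[Theorem 1]{WYZ}. The universal cover of a compact Bismut-flat
Hermitian manifold is a Lie group with a bi-invariant metric and a left-invariant
complex structure.
\end{enumerate}

In this section $(M,g,J)$ is a compact connected non-K\"ahler BHE threefold,
rescaled so that $|V|=1$, and $\mathfrak a$ is its Lie algebra of holomorphic
Killing fields. Since $\dv V=0$, the form $df$ is the exact part in the Hodge
decomposition of
\begin{equation}\label{LeeV}
\vartheta=df+2V^\flat .
\end{equation}
Hence holomorphic isometries preserve $df$ and $V$. They also preserve $f$,
because they preserve its integral. In particular, $V$ and $JV$ are central in
$\mathfrak a$.

For $S\in\mathfrak a$, consider the Bismut analogue of Kostant's operator
\cite{Ko},
\[
\psi_S\coloneqq\nabla^B_S-\cL_S\in\Gamma(\mathrm{End}\,TM).
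\]
Both $\nabla^B_S$ and $\cL_S$ annihilate $g$, $J$ and $V$, so $\psi_S$ is
skew-Hermitian and $\psi_SV=\psi_SJV=0$. The associated $2$-form
\[
\Psi_S\coloneqq2g(\psi_S\cdot,\cdot)=dS^\flat+\imath_S\cH
\]
is closed, since $d\cH=0$ and $\cL_S\cH=0$. The elements of $\mathfrak a$
preserve $\nabla^B$, which gives the first of the following identities. The
second follows from it on substituting $\nabla^B_S=\cL_S+\psi_S$ into
$[\nabla^B_{S},\nabla^B_{S'}]-\nabla^B_{[S,S']}$:
\begin{equation}\label{Kostant}
\cL_{S}\psi_{S'}=\psi_{[S,S']},\qquad
R^B(S,S')=\psi_{[S,S']}+[\psi_{S},\psi_{S'}].
\end{equation}

\begin{proposition}\label{prop:Killing}
We have $\psi_{[S,S']}=0$ for all $S,S'\in\mathfrak a$. Consequently, every
element of $[\mathfrak a,\mathfrak a]$ has constant length.
\end{proposition}

\begin{proof}
Call a form horizontal if its contractions with $V$ and $JV$ vanish. As
$\dim_\R M=6$, horizontal $5$-forms are zero. Put $\eta_1=V^\flat$,
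$\eta_2=(JV)^\flat$, $\Psi=\Psi_{[S,S']}$ and $\tau=\imath_{S}\Psi_{S'}$. The
forms $\Psi$ and $\tau$ are horizontal, and so are $d\eta_1$ and $d\eta_2$ by
Cartan's formula. Moreover, $\Psi=\cL_{S}\Psi_{S'}=d\tau$. Therefore
\[
d(\tau\W\Psi\W\eta_1\W\eta_2)=\Psi\W\Psi\W\eta_1\W\eta_2 .
\]
By \eqref{Kostant} and $\rho^B=0$, the complex trace of $\psi_{[S,S']}$
vanishes. Thus at each point there is a unitary coframe
$\eta_1,\eta_2,e^3,\dots,e^6$ in which $\Psi$ is a multiple of
$e^3\W e^4-e^5\W e^6$. The right-hand side above then equals
$-|\Psi|^2\,\mathrm{vol}_g$, and Stokes' theorem gives $\Psi=0$. The last
assertion follows from
$d|S|^2=-\imath_S\,dS^\flat=-\imath_S\Psi_S$.
\end{proof}

The integration is a transverse version of the classical proof that an exact
anti-self-dual form on a closed $4$-manifold vanishes. Closed primitive
$(1,1)$-forms transverse to $V,JV$ already play a role in \cite{ABLS}.

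\section{The case $G=T^3\times\SU(2)$}

\subsection{The Bismut connection on the regular part}\label{sec:conn}

Fix a basis $Z_1,Z_2,Z_3$ of $\mathfrak z$, a non-zero vector
$Z=aZ_1+bZ_2+cZ_3$, and a basis $A,X,Y$ of $\su(2)$ with
\begin{equation}\label{su2}
[X,Y]=2A,\qquad[Y,A]=2X,\qquad[A,X]=2Y.
\end{equation}
Let $\theta_1,\theta_2,\theta_3,\alpha,x,y$ be the left-invariant coframe of $G$
dual to $Z_1,Z_2,Z_3,A+Z,X,Y$, and put $\Omega=x\W y$. Then
\[
d(\theta_1,\theta_2,\theta_3)=2(a,b,c)\,\Omega,\qquad d\alpha=-2\Omega,\qquad
d(x+iy)=-2i\alpha\W(x+iy).
\]

Let $H\subset G$ be a closed subgroup with Lie algebra $\mathfrak h=\R(A+Z)$.
The adjoint action of $H$ preserves $\mathfrak h$ and fixes the central component
$Z\neq0$, so it fixes $A$. Hence $H\subset T^3\times\exp(\R A)$, and the tensors
$\theta_j$, $\Omega$ and $x^2+y^2$ descend to $G/H$. We regard $\alpha,x,y$ as
local forms on $G/H$ by means of a local section.

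Given a \emph{constant} $D>0$ and functions $p,q,\ell$ on an open interval $I$,
with $\ell>0$, put
\[
\eta_1=\theta_1+p\,\theta_3,\qquad\eta_2=\theta_2+q\,\theta_3,\qquad
\eta_3=\ell\,\theta_3 ,
\]
and define a $G$-invariant almost Hermitian structure on $I\times G/H$ by
\begin{equation}\label{metric}
g=\eta_1^2+\eta_2^2+dt^2+\eta_3^2+D(x^2+y^2),\qquad
\omega=\eta_1\W\eta_2+dt\W\eta_3+D\,\Omega .
\end{equation}
The frame dual to $\eta_1,\eta_2,dt,\eta_3,\sqrt D\,x,\sqrt D\,y$ has the form
$\hat Z_1,\hat Z_2=J\hat Z_1,\xi,J\xi,E,JE$. The components of $\hat Z_3$ and
$\hat Z$ along $\hat Z_1,\hat Z_2,J\xi$ are, respectively,
\[
P\coloneqq(p,q,\ell),\qquad\zeta\coloneqq(a,b,0)+cP .
\]
With this notation,
\begin{equation}\label{deta}
d\eta_j=P_j'\,dt\W\theta_3+2\zeta_j\,\Omega,\qquad j=1,2,3.
\end{equation}
We write $\zeta\cdot\eta=\sum_j\zeta_j\eta_j$, and similarly for other triples.

\begin{lemma}\label{lem:conn}
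The almost complex structure $J$ is integrable. If
$\beta\coloneqq\frac1\ell\,P'\cdot\eta$ and $\chi\coloneqq\frac2D\,\zeta\cdot\eta$,
then
\begin{gather}
\nabla^B\hat Z_1=0,\qquad\nabla^B\xi=\beta\otimes J\xi,\qquad
\nabla^BE=(2\alpha+\chi)\otimes JE,\label{conn}\\
\cH=dt\W\eta_3\W\beta+D\,\Omega\W\chi .\label{torsion}
\end{gather}
\end{lemma}

\begin{proof}
The differentials of the $(1,0)$-forms $\eta_1+i\eta_2$, $dt+i\eta_3$ and $x+iy$
have no $(0,2)$-part, so $J$ is integrable. The formulas \eqref{conn} define a
Hermitian connection. By Cartan's first structure equation, the six components
of its torsion are
\[
d\eta_1,\quad d\eta_2,\quad\eta_3\W\beta,\quad d\eta_3+\beta\W dt,\quad
\sqrt D\,y\W\chi,\quad-\sqrt D\,x\W\chi .
\]
By \eqref{deta}, these are the contractions of the $3$-form \eqref{torsion} with
the six vectors of the frame. So the torsion is this $3$-form, and the connection
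is $\nabla^B$.
\end{proof}

\subsection{The equations}\label{sec:eq}

We now read off the BHE equations from Lemma \ref{lem:conn}.

\begin{lemma}\label{lem:eq}
The structure \eqref{metric} satisfies $\rho^B=0$ and
$\vartheta\equiv2\eta_1\pmod{dt}$ if and only if, for some constant $w$,
\begin{equation}\label{system}
P'=-\frac{2\ell}D\,\zeta+(0,\,-2\ell,\,w+2q),\qquad cw=2(b+1).
\end{equation}
In this case,
\begin{equation}\label{Lee}
\vartheta=2\eta_1-\frac{2c\ell}D\,dt .
\end{equation}
If in addition $|\zeta|^2\equiv D$, then the structure is BHE, it is Bismut-flat
if and only if $cP'\equiv0$, and
\begin{equation}\label{scal}
\Scal_g=6+\frac{20(1+\zeta_2)}D-\frac{14\,\zeta_3^2}{D^2}.
\end{equation}
\end{lemma}

\begin{proof}
Write $\beta+\chi=u\theta_1+v\theta_2+w\theta_3$, where $u,v,w$ are functions of
$t$. By \eqref{conn}, the form $\rho^B$ is, up to sign,
\[
d(2\alpha+\beta+\chi)=dt\W(u'\theta_1+v'\theta_2+w'\theta_3)+2(au+bv+cw-2)\,\Omega .
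\]
By \eqref{torsion}, we have
$\sum_j\cH(\cdot,e_j,Je_j)=u\eta_1+v\eta_2+\frac{2c\ell}D\eta_3$, that is,
\[
\vartheta=u\eta_2-v\eta_1-\frac{2c\ell}D\,dt .
\]
The two conditions therefore mean that $u=0$, $v=-2$, $w$ is constant and
$cw=2(b+1)$. Comparing the coefficients of the $\eta_j$ in
$\beta+\chi=-2\theta_2+w\theta_3=-2\eta_2+\frac{w+2q}\ell\,\eta_3$ gives
\eqref{system}.

Next, \eqref{deta} and $\zeta'=cP'$ yield
\begin{align*}
d(2\alpha+\chi)&=\frac2D\,dt\W\bigl(cP'\cdot\eta+(\zeta\cdot P')\,\theta_3\bigr)
+\frac4D\bigl(|\zeta|^2-D\bigr)\Omega,\\
d(dt\W\eta_3\W\beta)&=2\,dt\W\bigl(-cP'\cdot\eta+(\zeta\cdot P')\,\theta_3\bigr)\W\Omega ,
\end{align*}
whence $d\cH=4(\zeta\cdot P')\,dt\W\theta_3\W\Omega$. The scalar product of
\eqref{system} with $\zeta$ is
\begin{equation}\label{zetaP}
\zeta\cdot P'=\frac{2\ell}D\bigl(D-|\zeta|^2\bigr).
\end{equation}
So if $|\zeta|^2\equiv D$, then $d\cH=0$, and the two curvature forms of
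\eqref{conn} are
\[
d(2\alpha+\chi)=-d\beta=\frac2D\,dt\W(cP'\cdot\eta).
\]
This proves the flatness criterion. Finally, the volume density of the orbits is
proportional to $\ell$, and \eqref{torsion}, \eqref{system} and \eqref{Lee} give
\begin{align*}
|\cH|^2&=\frac4{D^2}\bigl(\zeta_1^2+(\zeta_2+D)^2+|\zeta|^2\bigr)
=4+\frac{8(1+\zeta_2)}D-\frac{4\zeta_3^2}{D^2},\\
-\dv\vartheta^\sharp&=\frac{4c\ell'}D=\frac{8(1+\zeta_2)}D-\frac{8\zeta_3^2}{D^2}.
\end{align*}
Now \eqref{scal} follows from (F2).
\end{proof}

\subsection{Explicit solutions}\label{sec:sol}

Let $m\in\mathbb N_{>0}$ and $(a,b)\neq(0,0)$, with $b\neq-1$. When
$a^2+b^2\le1$, the last condition is the same as $b>-1$. Put
\[
D=a^2+b^2,\quad c=\frac{2(b+1)}m,\quad\kappa=\frac{4(D-1)}D,\quad
\Delta=a^2+(b+1)^2>0,\quad\varrho=\frac{D-1}\Delta .
\]
Let $\sigma\ge0$ be the solution of $\sigma''+\kappa\sigma=1$ with
$\sigma(0)=\sigma'(0)=0$. According as $D>1$, $D=1$ or $D<1$, it is
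\[
\frac{1-\cos(\sqrt\kappa\,t)}\kappa,\qquad\frac{t^2}2,\qquad
\frac{\cosh(\sqrt{-\kappa}\,t)-1}{-\kappa}.
\]
Put $T=\pi/\sqrt\kappa$ if $D>1$, and $T=\infty$ otherwise. The solutions found
in \cite{PR} can then be written in a single formula:
\begin{equation}\label{solution}
P=(p,q,\ell)=\frac m\mu\left(-\frac{2a}D\,\sigma,\ -\frac{2(D+b)}D\,\sigma,\ \sigma'\right),
\qquad\mu\coloneqq1+\frac{4(b+1)}D\,\sigma .
\end{equation}

\begin{lemma}\label{lem:sol}
Formula \eqref{solution} defines on all of $\R$ the unique solution of
\eqref{system} with $w=m$ and $P(0)=0$. It satisfies $|\zeta|^2\equiv D$, and
$\ell>0$ on $(0,T)$. If $D>1$, then
\begin{equation}\label{endpoint}
P(T)=-\frac m\Delta\,(a,\,D+b,\,0),\qquad\ell'(T)=-m\varrho .
\end{equation}
\end{lemma}

\begin{proof}
If $D\le1$, then $b>-1$ and $\mu\ge1$. If $D>1$, then
$0\le\sigma\le\sigma(T)=2/\kappa$, so $\mu$ lies between $1$ and
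$\mu(T)=1/\varrho>0$. Thus $\mu>0$ in all cases, and both the sign of $\ell$ and
\eqref{endpoint} follow. Since $\mu'=\frac{2c\ell}D\mu$, the system
\eqref{system} reads
\[
(\mu P)'=\mu\left(-\frac{2a}D\,\ell,\ -\frac{2(D+b)}D\,\ell,\ m+2q\right).
\]
The first two components hold because $\mu\ell=m\sigma'$, and the third is
$\sigma''=1-\kappa\sigma$. Uniqueness is clear, as \eqref{system} is polynomial
in $P$. By \eqref{zetaP}, the function $h=|\zeta|^2-D$ solves
$h'=-\frac{4c\ell}Dh$ with $h(0)=0$, so it vanishes.
\end{proof}

\subsection{The complete examples and their curvature}\label{sec:global}

Let $m,a,b$ be as in Section \ref{sec:sol}.

\begin{definition}\label{def:adm}
An \emph{admissible diagram} consists of the following data, in which $Z'$, $K'$
and $\nu'$ are present only if $D>1$:
\begin{enumerate}[$\bullet$]
\item a basis of $\su(2)$ satisfying \eqref{su2} and a basis $Z_1,Z_2,Z_3$ of
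$\mathfrak z$ with $Z_3$ primitive integral, for which we put
\[
Z=aZ_1+bZ_2+cZ_3,\qquad Z'=Z_3+\frac m\Delta\bigl(aZ_1+(D+b)Z_2\bigr);
\]
\item closed subgroups $H\subset K,K'$ of $G$ with Lie algebras
\[
\mathfrak h=\R(A+Z),\qquad\mathfrak k=\mathfrak h\oplus\R Z_3,\qquad
\mathfrak k'=\mathfrak h\oplus\R Z';
\]
\item orthogonal representations $\nu,\nu'$ of $K,K'$ on $\C=\R^2$, in each of
which the stabilizer of $1$ is $H$, such that
\[
\nu(\exp sZ_3)=e^{ims},\qquad\nu'(\exp sZ')=e^{im\varrho s}.
\]
\end{enumerate}
The diagram determines the manifold
\[
M=G\times_K\C\quad(D\le1),\qquad
M=(G\times_K\mathbb D^2)\cup_{G/H}(G\times_{K'}\mathbb D^2)\quad(D>1),
\]
where the discs have radius $T/2$. Its regular part is $(0,T)\times G/H$, with
$t$ and $T-t$ as radial coordinates in the slices. On it, \eqref{metric} and
\eqref{solution} define $(g_{m,a,b},J_{m,a,b})$.
\end{definition}

These are the conditions of \cite[\S\S3.9--3.10]{PR}. There, the weight of $\nu'$
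is prescribed on a primitive integral multiple of $Z'$, and the action is
required to be almost effective. Such a multiple always exists, since $\R Z'$ is
the Lie algebra of the closed group $K'\cap T^3$. The action is always almost
effective, since the line $\mathfrak h$ is not an ideal.

\begin{proposition}\label{prop:exist}
For every admissible diagram, $(g_{m,a,b},J_{m,a,b})$ extends to a complete
non-K\"ahler BHE structure on $M$. Its scalar curvature is not constant, and
$\mathrm{Hol}^o(\nabla^B)\cong T^1\subset\SU(3)$.
\end{proposition}

\begin{proof}
\emph{Smoothness.} Let $t_0$ be a finite endpoint of $(0,T)$, and put
\[
r=|t-t_0|,\qquad U=Z_3-p(t_0)Z_1-q(t_0)Z_2,\qquad k=|\ell'(t_0)|.
\]
By Lemma \ref{lem:sol}, $U$ is $Z_3$ or $Z'$, and $k$ is its weight on the slice.
Since $\sigma$ is analytic and even about $t_0$, each of the functions
\[
p-p(t_0),\qquad q-q(t_0),\qquad\frac{\ell}{kr}-1
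\]
is $r^2$ times a smooth function of $r^2$.

Let $\pi$ be the submersion from $G\times\mathbb D^2$ onto a tube around the
singular orbit at $t_0$. For $r>0$, it sends $(h,re^{i\varphi})$ to
$(t,h\exp(\varphi U/k)H)$. As $U$ is central, $\pi^*$ leaves $\Omega$ and
$x^2+y^2$ unchanged, while
\[
\pi^*\eta_1=\theta_1+p\,\theta_3+\frac{p-p(t_0)}k\,d\varphi,\qquad
\pi^*\eta_2=\theta_2+q\,\theta_3+\frac{q-q(t_0)}k\,d\varphi,
\]
and $\pi^*\eta_3=\ell(\theta_3+d\varphi/k)$. The tensors $r\,dr$, $r^2d\varphi$,
$r\,dr\W d\varphi$ and $g_\C=dr^2+r^2d\varphi^2$ are smooth on the disc. Hence
$\pi^*\eta_1$, $\pi^*\eta_2$, $\pi^*(dt\W\eta_3)$ and
\[
\pi^*(dt^2+\eta_3^2)=g_\C+\frac{\ell^2-k^2r^2}{k^2r^4}\,(r^2d\varphi)^2
+\frac{2\ell^2}{kr^2}\,\theta_3\,(r^2d\varphi)+\ell^2\theta_3^2
\]
are smooth. At $r=0$, the tensor
\[
\pi^*g=(\theta_1+p\,\theta_3)^2+(\theta_2+q\,\theta_3)^2+g_\C+D(x^2+y^2)
\]
has rank six. Therefore $g$, $\omega$ and $\Omega$ extend smoothly to $M$, and
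$g$ remains positive definite. By Lemmas \ref{lem:conn}--\ref{lem:sol} and
continuity, the extension is a BHE structure. It is not K\"ahler, by
\eqref{Lee}. It is complete, because $t$ is a proper $1$-Lipschitz function.

\smallskip

\emph{Scalar curvature.} From \eqref{solution} we get
$(\zeta_1,\zeta_2+D)=(a,D+b)/\mu$. Substituting
$\zeta_3^2=D-\zeta_1^2-\zeta_2^2$ in \eqref{scal} expresses $\Scal_g$ as a
quadratic polynomial in $1/\mu$ with leading coefficient $14\Delta/D\neq0$. Since
$b\neq-1$, the function $\mu$ is not constant, so neither is $\Scal_g$.

\smallskip

\emph{Holonomy.} By \eqref{conn}, $\hat Z_1$ and $\Omega$ are
$\nabla^B$-parallel on the regular part, hence on $M$. Together with $\rho^B=0$,
this places $\mathrm{Hol}^o(\nabla^B)$ inside the circle
$\{\mathrm{diag}(1,z,\bar z):|z|=1\}$. As $c\,\ell'(0)=cm\neq0$, the connection
is not flat by Lemma \ref{lem:eq}. So $\mathrm{Hol}^o(\nabla^B)$ is the whole
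circle.
\end{proof}

The following example realizes concretely the type of lattice used in \cite{PR}.

\begin{example}\label{ex}
Write
$T^3=\mathfrak z/2\pi\,\mathrm{span}_{\mathbb Z}(\varepsilon_1,\varepsilon_2,\varepsilon_3)$.
Since $\exp(2\pi A)=1$, the group $G$ acts on $\SU(2)\times\C^2$ by
\[
\bigl(\exp\textstyle\sum_js_j\varepsilon_j,\ k\bigr)\cdot(h,z_1,z_2)
=\bigl(k\,h\exp(-s_1A),\ e^{ims_2}z_1,\ e^{is_3}z_2\bigr).
\]
As $(a,b)\neq(0,0)$, we can choose the basis $Z_1,Z_2,Z_3$ so that
$Z=\varepsilon_1$ and $Z_3=\varepsilon_2$.

If $D\le1$, consider the invariant hypersurface $|z_2|=1$. The isotropy groups
along $(1,s,1)$, $s\ge0$, and the slice representation $e^{ims_2}$ form an
admissible diagram, with $M\cong S^3\times\R^2\times S^1$.

If $D>1$ and $a\neq0$, the coordinate vectors of $Z,Z_3,Z'$ have determinant
$-amD/\Delta\neq0$, so we can also require $Z'=m\varrho\,\varepsilon_3$. Consider
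the hypersurface $|z_1|^2+|z_2|^2=1$. The isotropy groups along
$(1,\sin s,\cos s)$, $0\le s\le\pi/2$, and the slice representations $e^{ims_2}$
and $e^{is_3}$ form an admissible diagram, with $M\cong S^3\times S^3$.
\end{example}

\subsection{Classification in the compact case}\label{sec:class}

We recall the standard description of an isometric cohomogeneity one action of
$G$ on a compact connected manifold \cite{Mo,AA}. Let $\gamma:\R\to M$ be a unit
speed geodesic orthogonal to the orbits, and let $I$ be a maximal open interval
on which it meets only principal orbits. The isotropy group $H$ of $\gamma(t)$ is
the same for all $t\in I$, the natural map $I\times G/H\to M$ is a local
diffeomorphism, and $G\cdot\gamma(\bar I)=M$. Either $I=\R$, or $I$ is bounded and
$M$ is the union of the two disc bundles given by the slice representations at
the endpoints. In these representations, $H$ is the stabilizer of $\gamma'$.

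\begin{theorem}\label{thm:class}
Let $(M,g,J)$ be a compact connected non-K\"ahler BHE threefold which is not
Bismut-flat, and on which $G$ acts almost effectively by holomorphic isometries
with cohomogeneity one. Rescale $g$ so that $|V|=1$. Then $(M,g,J)$ is
biholomorphically isometric to the threefold $(M,g_{m,a,b},J_{m,a,b})$ of an
admissible diagram with $a^2+b^2>1$ and $b\neq-1$.
\end{theorem}

\begin{proof}
\emph{Step 1: the principal isotropy.} Since $\dim G=6$, we have
$\mathfrak h=\R(A+Z)$ with $A\in\su(2)$ and $Z\in\mathfrak z$. Here $A\neq0$,
because a central element of $\mathfrak h$ acts trivially. After rescaling the
generator, we complete $A$ to a basis satisfying \eqref{su2}. The elements
$A,X,Y$ are conjugate commutators, so by Proposition \ref{prop:Killing}
\[
|\hat A|^2=|\hat X|^2=|\hat Y|^2=D
\]
for a constant $D>0$. Along $\gamma(I)$ we have $\hat Z=-\hat A$. Thus
$|\hat Z|^2=D$ there, and in particular $Z\neq0$.

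For $t\in I$, the space $T_{\gamma(t)}M$ is the direct sum of
$\mathcal F=\R\gamma'\oplus\hat{\mathfrak z}$, which $H^o$ fixes, and
$\mathcal W=\mathrm{span}(\hat X,\hat Y)$, which $H^o$ rotates. As $H^o$ acts
unitarily, the summands are orthogonal and complex, and $J\hat X=\pm\hat Y$.
Changing the signs of $A,Y,Z$ if necessary, we may assume $J\hat X=\hat Y$. The
fields $V$ and $JV$ are $G$-invariant, so their values lie in $\mathcal F$.

\smallskip

\emph{Step 2: $V$ and $JV$ come from $\mathfrak z$.} By \eqref{Kostant} and
Proposition \ref{prop:Killing}, each $\psi_S$ with $S\in\mathfrak a$ is
$G$-invariant. At $\gamma(t)$ it therefore preserves three complex lines: $\C V$,
its orthogonal complement in $\mathcal F$, and $\mathcal W$. Hence these
endomorphisms commute, and \eqref{Kostant} gives $R^B(S,S')=0$ along $\gamma(I)$
for all $S,S'\in\mathfrak a$.

For $S\in\mathfrak a$, the function $g(S,\gamma')$ is constant. If it were
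non-zero, then $\mathfrak a$ would span every $T_{\gamma(t)}M$ with $t\in I$, and
$R^B$ would vanish on the dense set $G\cdot\gamma(I)$, contrary to the
hypothesis. So $V$ and $JV$ are orthogonal to $\gamma'$. At a chosen point of
$\gamma(I)$, we can thus write $V=\hat Z_1$ and $JV=\hat Z_2$ with
$Z_1,Z_2\in\mathfrak z$. By invariance, these equalities hold on a principal
orbit. They then hold on $M$, since a Killing field vanishing on a hypersurface
is zero.

\smallskip

\emph{Step 3: the orbit space.} Complete $Z_1,Z_2$ to a basis of $\mathfrak z$
by a vector $Z_3$, and write $Z=aZ_1+bZ_2+cZ_3$. Along $\gamma(\bar I)$,
\begin{equation}\label{Z3}
\hat Z_3=p\,V+q\,JV+\ell\,J\gamma'
\end{equation}
with $p,q,\ell$ smooth. The function $\ell$ has no zeros in $I$, and we choose
the sign of $Z_3$ so that $\ell>0$. The pull-back of $(g,\omega)$ to
$I\times G/H$ is now exactly \eqref{metric}, with $\eta_1=V^\flat$ and
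$|\zeta|^2=|\hat Z|^2=D$.

Since $f$ is $G$-invariant, \eqref{LeeV} shows that Lemma \ref{lem:eq} applies.
Thus $P$ solves \eqref{system}, we have $c\neq0$ because $R^B\neq0$, and
\[
(f\circ\gamma)'=-\frac{2c\ell}D .
\]
So $f\circ\gamma$ is strictly monotone on $\bar I$. But $f$ attains its maximum
and its minimum on $\gamma(\bar I)$. Therefore $I$ is bounded, say $I=(0,L)$, the
extrema are attained at the endpoints, and $\ell(0)=\ell(L)=0$.

\smallskip

\emph{Step 4: the diagram.} Let $t_0\in\{0,L\}$ and
$U=Z_3-p(t_0)Z_1-q(t_0)Z_2$. At $\gamma(t_0)$ the field $\hat U$ vanishes, while
$V,JV,\hat X,\hat Y$ remain orthogonal and non-zero. So the isotropy algebra is
$\mathfrak h\oplus\R U$, and the normal space is spanned by $\gamma'$ and
$J\gamma'$. Differentiating $\hat U$ along $\gamma$ with the help of \eqref{Z3},
we see that $U$ acts on this plane as $\ell'(t_0)J$.

For $t_0=0$, the line $\R U$ is the Lie algebra of the closed group
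$G_{\gamma(0)}\cap T^3$. We may therefore take $Z_3$ in Step 3 to be a primitive
integral generator of this line. Then $P(0)=0$, $D=|\zeta(0)|^2=a^2+b^2$, and
$w=\ell'(0)$ is an integer $m\ge0$. If $m=0$, uniqueness for \eqref{system} would
give $P\equiv0$. Hence $m>0$ and $2(b+1)=cm\neq0$.

By Lemma \ref{lem:sol}, $P$ is given by \eqref{solution}. As $L$ is the first
positive zero of $\ell$, we have $D>1$ and $L=T$. By \eqref{endpoint}, at $t_0=T$
the vector $U$ equals $Z'$ and acts on the normal plane as $-m\varrho J$.
Identify the two normal planes with $\C$ by the bases $(\gamma',J\gamma')$ at $0$
and $(-\gamma',J\gamma')$ at $T$. The isotropy groups and slice representations
then form an admissible diagram whose manifold is $M$. The structures $(g,J)$ and
$(g_{m,a,b},J_{m,a,b})$ agree on the regular part, hence everywhere.
\end{proof}

\subsection{The complex structure of the compact examples}\label{sec:noflat}

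The next proof uses Liouville's theorem in the same way as the classical proof
that a compact connected complex Lie group is abelian.

\begin{proposition}\label{prop:noflat}
For every admissible diagram with $D>1$, the complex manifold $(M,J_{m,a,b})$
admits no Bismut-flat Hermitian metric.
\end{proposition}

\begin{proof}
Suppose that $g_0$ is such a metric, and lift all data to the universal cover
$\tilde M$, which is a Lie group as in (F3). Its right-invariant vector fields
are holomorphic and span every tangent space. They have constant length for
$g_0$, hence bounded length for $g=g_{m,a,b}$, because $M$ is compact.

The fields $\hat Z_1$ and $\hat Z_2=J\hat Z_1$ generate a holomorphic action
$\Phi_z$ of $\C$ on $\tilde M$ by isometries of $g$. For a right-invariant field
$W$ and a point $o$, the map $z\mapsto(\Phi_z^*W)_o\in T_o\tilde M$ is entire and
bounded, hence constant. So the isometry $\Phi_z$ preserves a global frame, and
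it is the identity as soon as it has a fixed point.

On the other hand, each of the commuting Killing fields $\hat Z_3$ and $\hat Z'$
vanishes along a submanifold of codimension two, and they rotate the normal
planes with speeds $m$ and $m\varrho$. An isometry is determined by its $1$-jet
at a point, so their flows have minimal periods $2\pi/m$ and $2\pi/(m\varrho)$.
These periods differ, since $\Delta-(D-1)=2(b+1)\neq0$. Let $s$ be the smaller
one. The time $s$ flow of $\hat Z'-\hat Z_3$ is the time $\pm s$ flow of the
field with the larger period, so it has fixed points and is not the identity. But
it is one of the maps $\Phi_z$, because $Z'-Z_3\in\mathrm{span}(Z_1,Z_2)$. This
is a contradiction.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
Proposition \ref{prop:exist} and Example \ref{ex} give part (2), the existence
statements in part (1), and the assertions on scalar curvature and holonomy.
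Theorem \ref{thm:class} and Proposition \ref{prop:noflat} give the rest of
part (1).
\end{proof}

\section{Comparison with the original proof}\label{sec:comparison}

The examples, the invariant coframe, the system \eqref{system} and the linearizing
function $\mu$ are due to Podest\`a and Raffero, although no result of \cite{PR}
has been assumed above. The proofs differ in three places.

\begin{enumerate}[$\bullet$]
\item \emph{Classification.} In \cite{PR}, separate arguments exclude the case
$Z=0$, exceptional orbits, a circle as orbit space, and one or two singular
orbits of codimension four. The coefficient of $x^2+y^2$ is then shown to be
constant by a monotonicity lemma and a Gr\"onwall estimate. Here Proposition
\ref{prop:Killing} gives the constancy first, and the monotonicity of $f$ then
determines the orbit structure without any case distinction.

\item \emph{Curvature.} The torsion, the Ricci form, the scalar curvature, the
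flat case and the holonomy are computed separately in \cite{PR}. Here they all
follow from Lemma \ref{lem:conn} and (F2), for the compact and non-compact
families at once.

\item \emph{The complex structure.} In \cite{PR}, Bismut-flat metrics are
excluded on $S^3\times S^3$ by a theorem of Barbaro \cite{Ba}, which rests on
the convergence of the pluriclosed flow. Proposition \ref{prop:noflat} needs only
(F3) and Liouville's theorem, and applies to every compact member of the family.
\end{enumerate}

\end{document}
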